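\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[many]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\geoRule}{\textsc{WeightedWinStrengthScore}}
\newcommand{\tierRule}{\textsc{TieredWinStrengthScore}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\one}{\mathbf{1}}
\newtcolorbox{mybox}[1]{colback=blue!8!white,colframe=gray!30!black,title={#1}}

\title{Strategyproof Tournament Rules for Larger Coalitions\\ with a Subpolynomial Degree of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule selects a possibly random winner from the results of a round robin among $n$ teams. We look for rules that are Condorcet consistent and monotone, and that give no coalition of at most $k$ teams a reason to fix the matches among its members.

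Whether a coalition has such a reason depends on how selfish its members are. A rule is $k$-NM$_\lambda$ if a coalition's net gain in winning probability never exceeds $\lambda$ times the probability that its members give up. For pairs, Pennock, Schoepflin, and Wang recently lowered the required $\lambda$ from linear in $n$ to a constant. For $k\ge3$, to our knowledge, no published rule improves on the trivial linear bound.

We show that no fixed coalition size requires linear, or even polynomial, selfishness. We give a monotone and Condorcet consistent rule that is $k$-NM$_\lambda$ with $\lambda=n^{O(1/\log\log n)}$ for all $k\le(\ln n)^{1/4}$. Along the way, we obtain a constant $\lambda$ for $k=3$, and we show that the geometric scores that suffice for two and three teams need $\lambda=\Omega(n)$ for four. Whether a constant $\lambda$ is possible for $k\ge4$ remains open.
\end{abstract}

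\section{Introduction}
In a round-robin league, each of $n$ teams plays every other team once. The results form a \emph{tournament}, and a \emph{tournament rule} turns them into a lottery over the teams. The same objects appear in voting, where the teams are candidates and a match is a pairwise majority vote. Two properties are asked of nearly every rule. \emph{Condorcet consistency} says that an undefeated team wins for sure. \emph{Monotonicity} says that a team cannot help itself by throwing a match.

Monotonicity only deals with a team acting alone. Teams that share a sponsor or a country may act together, and there may be more than two of them. What a rule can do about this depends on what the teams want. If they care only about their total winning probability, then every Condorcet consistent rule can be manipulated, even by a pair \cite{APT09,AK10}. If no team will give up any of its own probability, then some Condorcet consistent rules cannot be manipulated \cite{AK10}.

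Pennock, Schvartzman, and Xue \cite{PSX24} connected these two models through a \emph{selfishness} parameter $\lambda$. A coalition fixes its matches only if its net gain exceeds $\lambda$ times what its members sacrifice. A rule under which this never happens to a coalition of at most $k$ teams is called $k$-NM$_\lambda$. It is easy to achieve $\lambda=n$ for every $k$: select the undefeated team if there is one, and a uniformly random team otherwise. Even for pairs, nothing asymptotically better was known until Pennock, Schoepflin, and Wang \cite{PSW25} achieved $\lambda=11$. Ding, Li, and Wang \cite{DLW26} have since achieved $\lambda=2$. They also showed that, for every $k$, this notion is stronger than the additive and multiplicative notions of approximate non-manipulability.

Both of these rules are designed and analyzed for pairs. Larger coalitions have a new tool, since a team that throws one match can be repaid through a different match. We are not aware of any published sublinear bound for any $k\ge3$, and this leads to the question that we study.

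\begin{quote}
\textbf{Main Question: }\textit{For coalitions of size $k\ge3$, is there a Condorcet consistent tournament rule that is $k$-NM$_\lambda$ with $\lambda=o(n)$?}
\end{quote}

\subsection{Our Results}
We answer the question affirmatively for every fixed $k$. Our rule \tierRule\ is Condorcet consistent, monotone, and $k$-NM$_\lambda$ with
\[
\lambda=n^{O(1/\log\log n)},
\]
and $k$ may be as large as $(\ln n)^{1/4}$ (Theorem~\ref{thm:main}). The bound is asymptotic, and it improves on the trivial one only for very large $n$. We do not obtain a $\lambda$ independent of $n$ for $k\ge4$.

Our starting point is the key idea of \cite{PSW25}. Give each team a strength that decays geometrically in its number of losses, and credit each team with the strengths of the teams it beats. Few teams can have few losses, so the total credit is bounded. It can therefore be paid out as winning probability at a fixed rate, with the rest spread uniformly. A team that throws a match to a strong opponent then loses an amount comparable to what the opponent gains. We first show that this idea, with one weight changed, handles three teams: the rule \geoRule\ is $3$-NM$_{140}$ (Theorem~\ref{thm:three}).

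With four teams, both that rule and the rule of \cite{PSW25} need $\lambda=\Omega(n)$. Two weak teams can each throw a match to a different strong team, and each is repaid by the other's throw. Our second rule keeps the credit for beating strong teams, but lets strength decay slowly and adds three devices. First, it sorts the teams into tiers, and rewards progress within a tier in steps that no sum of a few credits can cancel. Second, progress in a tier is taxed from the teams that could relay a repayment. Third, the cutoffs of the later tiers move whenever an earlier tier makes progress, so a sacrifice cannot be hidden behind a promotion. Together, these ensure that every manipulation that could benefit the coalition costs some member a noticeable amount.

\section{Related Work}
Tournament solutions are a large subject, and we refer to \cite{Handbook,Suk21} for surveys. We discuss only the work on collusion.

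The model is due to Altman, Procaccia, and Tennenholtz \cite{APT09} and, for randomized rules, Altman and Kleinberg \cite{AK10}. Schneider, Schvartzman, and Weinberg \cite{SSW17} proposed to bound a coalition's additive gain. The best possible bound for pairs is $1/3$, and several natural rules attain it \cite{SSW17,SWZZ20,DW21}. For larger coalitions, Schvartzman et al.\ \cite{SWZZ20} gave a non-monotone rule with gain at most $2/3$ for every $k$. Dinev and Weinberg \cite{DW22} and Mik\v{s}an\'{\i}k, Schvartzman, and Soukup \cite{MSS24} gave monotone rules with gains $31/60$ and $1/2$ for $k=3$. The rule of \cite{MSS24} also reserves probability for the teams that could create an undefeated team, and spreads the rest uniformly. An additive guarantee does not compare the gain with the sacrifice, so these results do not bound $\lambda$.

The closest works are the three on partial selfishness. Pennock, Schvartzman, and Xue \cite{PSX24} proved that Condorcet consistency requires $\lambda\ge1$, already for pairs. Pennock, Schoepflin, and Wang \cite{PSW25} gave the first rule with constant $\lambda$ for pairs, and introduced a multiplicative bound on a coalition's gain. Ding, Li, and Wang \cite{DLW26} refined the rule of \cite{PSW25} with bonuses to reach $\lambda=2$. They also proved that $k$-NM$_\lambda$ bounds the multiplicative gain by $1+\lambda$ and the additive gain by $\lambda/(1+\lambda)$, and that the converses fail. We use their formulation of $k$-NM$_\lambda$ for general $k$. The credit for beating strong teams and the way scores are turned into probabilities come from \cite{PSW25}. To our knowledge, the three devices described above are new in this setting.

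\section{Preliminaries}\label{sec:prelims}
Throughout, $N$ is a set of $n\ge3$ teams.

\begin{definition}[tournament]
A \emph{tournament} $T$ specifies, for every two teams, which one beats the other. We write $\ell_v(T)$ and $d_v(T)$ for the numbers of losses and wins of team $v$. A team with no losses is a \emph{Condorcet winner}.
\end{definition}

\begin{definition}[$S$-adjacency]
For $S\subseteq N$, tournaments $T$ and $T'$ are \emph{$S$-adjacent} if every match on which they differ is played between two members of $S$.
\end{definition}

When $T$ and $T'$ are clear, we write $\Delta f=f(T')-f(T)$ for any quantity $f$. If $|S|\le k$, then $|\Delta\ell_v|\le k-1$ for $v\in S$ and $\Delta\ell_v=0$ for $v\notin S$.

\begin{definition}[tournament rule]
A \emph{tournament rule} $r$ assigns to every tournament $T$ a probability distribution $(r_u(T))_{u\in N}$.
\end{definition}

\begin{definition}[Condorcet consistency and monotonicity]
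A rule is \emph{Condorcet consistent} if it gives probability $1$ to a Condorcet winner whenever there is one. It is \emph{monotone} if $\Delta r_u\ge0$ whenever $T$ and $T'$ differ in a single match and $u$ wins that match in $T'$. Equivalently, a team's probability never rises when it throws a match.
\end{definition}

\begin{definition}[$k$-NM$_\lambda$ \cite{PSX24,DLW26}]
A rule is \emph{$k$-non-manipulable for $\lambda$} ($k$-NM$_\lambda$) if, for every $S$ with $|S|\le k$ and all $S$-adjacent $T,T'$,
\begin{equation}\label{eq:nm}
\sum_{u\in S}\Delta r_u\;\le\;\lambda\sum_{u\in S}\max\{0,-\Delta r_u\}.
\end{equation}
We call the left side the \emph{net gain} and the sum on the right the \emph{sacrifice}.
\end{definition}

The following standard fact, a consequence of Landau's inequalities \cite{Lan53}, keeps our scores bounded.

\begin{observation}\label{obs:landau}
In any tournament, at most $2m+1$ teams have at most $m$ losses.
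\end{observation}
\begin{proof}
If there are $c$ such teams, the matches among them produce $c(c-1)/2\le cm$ losses.
\end{proof}

Both of our rules have the form used in \cite{PSW25}. Suppose that each team has a score $P_u(T)\ge0$, and write $P(S)=\sum_{u\in S}P_u$. Suppose also that $P(N)\le M$ whenever there is no Condorcet winner. To \emph{pay out $P$ with budget $M$} means to select the Condorcet winner if there is one, and otherwise to set
\begin{equation}\label{eq:payout}
r_u(T)=\frac{P_u(T)}{M}+\frac1n\left(1-\frac{P(N)}{M}\right).
\end{equation}
The next lemma disposes of tournaments with a Condorcet winner once and for all.

\begin{lemma}\label{lem:template}
Let $r$ be Condorcet consistent. Suppose that, among tournaments without a Condorcet winner,
\begin{enumerate}
\item[(i)] $r$ is monotone and satisfies \eqref{eq:nm} for $|S|\le k$, and
\item[(ii)] $r_u(T)\ge1/\lambda$ whenever $u$ beats a team with at most $k-1$ losses.
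\end{enumerate}
Then $r$ is monotone and $k$-NM$_\lambda$.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ differ in one match, won by $u$ in $T'$. If $T$ has a Condorcet winner, it is not $u$, so $r_u(T)=0$. If only $T'$ has one, it is $u$. Together with (i), this gives monotonicity.

Now let $T,T'$ be $S$-adjacent with $|S|\le k$, and suppose that $T$ has a Condorcet winner $c$. If $c\notin S$, then $c$ is also the Condorcet winner of $T'$. If $c\in S$, then $S$ already has probability $1$. Either way the net gain is at most $0$. Suppose instead that only $T'$ has a Condorcet winner $c$. Then $S$ contains $c$ and all teams that beat $c$ in $T$, and there is at least one such team $u$. By (ii), $u$ sacrifices at least $1/\lambda$, while the net gain is at most $1$.
\end{proof}

In particular, the rule that is uniform in the absence of a Condorcet winner is monotone and $k$-NM$_n$ for every $k$.

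\section{Coalitions of Three Teams}\label{sec:three}
We begin with $k=3$, where geometric strengths are still enough. The rule below is the second rule of \cite{PSW25} with more weight on a team's own strength. Theirs has weight $2$ and budget $7$ in our notation. We assume $n\ge7$, since the uniform rule handles smaller $n$.

\begin{mybox}{\geoRule}
\begin{enumerate}
\item Give each team $v$ the strength $s_v=2^{-\ell_v}$.
\item Give each team $u$ the score $P_u=7s_u+\sum_{v:\,u\text{ beats }v}s_v$.
\item Pay out $P$ with budget $22$.
\end{enumerate}
\end{mybox}

\begin{theorem}\label{thm:three}
The \geoRule\ rule is Condorcet consistent, monotone, and $3$-NM$_{140}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}
We first check the budget.

\begin{lemma}\label{lem:three-budget}
If $T$ has no Condorcet winner, then $P(N)\le22$.
\end{lemma}
\begin{proof}
We have $P(N)=\sum_vf(\ell_v)$, where $f(\ell)=(\ell+7)2^{-\ell}$ is decreasing. By Observation~\ref{obs:landau}, the sorted loss counts are termwise at least $1,1,1,2,2,3,3,\dots$. Hence $P(N)\le3f(1)+2\sum_{m\ge2}f(m)=12+10$.
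\end{proof}

\begin{lemma}\label{lem:three-nm}
Among tournaments without a Condorcet winner, \geoRule\ is monotone and satisfies \eqref{eq:nm} with $\lambda=140$ for $|S|\le3$.
\end{lemma}
\begin{proof}
Let $T\ne T'$ be $S$-adjacent. Write $s_v$ for strengths in $T$ and $s'_v$ for strengths in $T'$. Let $\sigma$ be the sum of $s_v$ over the teams that play in a reversed match. Put
\[
D_u=22\,\Delta r_u=\Delta P_u+\varrho,\qquad\text{where }\varrho=-\Delta P(N)/n.
\]
A team with $\Delta\ell_v\le0$ does not lower $P(N)$. A team with $\Delta\ell_v>0$ lowers it by at most $(\ell_v(T)+7)(s_v-s'_v)\le2n(s_v-s_v')$. Therefore
\[
\varrho\le2\sum_{v:\,\Delta\ell_v>0}(s_v-s'_v).
\]
No strength more than quadruples. So the terms $7s_u$ rise by at most $21\sigma$ in total, and each member's credit for beaten teams rises by at most $4\sigma$. Also $\varrho\le2\sigma$. Hence $\sum_{u\in S}D_u\le39\sigma$.

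Let $L=\sum_{u\in S}\max\{0,-D_u\}$. Since $39\cdot3.5<140$, it suffices to show that the net gain is zero or that $L\ge\sigma/3.5$. Say that $z$ \emph{throws to} $v$ if $z$ beats $v$ in $T$ but not in $T'$. There are five possible patterns.

\textbf{Case 1} \emph{(the only throw is from $z$ to $v$)}\textbf{.} Then $D_z\le-3.5s_z-s_v+s_z\le-\sigma$. This case also proves monotonicity.

\textbf{Case 2} \emph{($z$ throws to both other teams $u$ and $v$)}\textbf{.} Whether or not the third match is reversed, only $z$ has more losses than before. So $D_z\le-\frac{21}{4}s_z-s_u-s_v+\frac32s_z\le-\sigma$.

\textbf{Case 3} \emph{(the only throws are from $z$ and $y$ to $v$)}\textbf{.} Here $\varrho\le s_z+s_y$, so $D_z+D_y\le-2s_v-1.5(s_z+s_y)\le-\sigma$.

\textbf{Case 4} \emph{(the only throws are from $z$ to $v$ and from $v$ to $u$)}\textbf{.} Here $\varrho\le s_z$. The strength of $v$ is unchanged and that of $u$ doubles, so
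\[
D_z\le-2.5s_z-s_v+s_u\qquad\text{and}\qquad D_v\le1.5s_z-s_u.
\]
Thus $L\ge s_z+s_v$ and $L\ge s_u-1.5s_z$, which gives $\sigma\le3.5L$.

\textbf{Case 5} \emph{(the throws form a cycle)}\textbf{.} No strength changes, so $\varrho=0$ and the net gain is zero.
\end{proof}

A team that beats a team with at most two losses has score at least $1/4$, and so has probability at least $1/88$. Theorem~\ref{thm:three} now follows from Lemmas~\ref{lem:template}, \ref{lem:three-budget}, and~\ref{lem:three-nm}.

\section{Coalitions of Any Fixed Size}\label{sec:main}
Before building our main rule, we show what goes wrong with a fourth team.

\begin{observation}\label{obs:four}
Neither \geoRule\ nor the second rule of \cite{PSW25} is $4$-NM$_\lambda$ for any $\lambda=o(n)$.
\end{observation}
\begin{proof}
Take teams $v,v',z,z',y$, and let all other teams lose to $v,v'$ and beat $z,z',y$. Let $v$ lose to exactly $z,z',y$, and let $v'$ lose to exactly $z,z',v$. Now let $z$ throw to $v$ and let $z'$ throw to $v'$. The strengths of $v$ and $v'$ rise from $1/8$ to $1/4$, so their scores rise by a constant. Each of $z,z'$ received $1/8+1/8$ for beating $v$ and $v'$, and now receives $1/4$. Their own strengths are $O(2^{-n})$, and the uniform term in \eqref{eq:payout} changes by $O(1/n)$. So the net gain is $\Omega(1)$ and the sacrifice is $O(1/n)$.
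\end{proof}

Letting strength decay more slowly removes this example, but two difficulties remain. We describe them informally. The first is cancellation. Strengths now take values at every scale, so the reward for one more win can be almost exactly offset by the credit for beating some stronger team. A manipulation can then leave everyone nearly indifferent, and small side effects can favor them all. We prevent this by choosing rewards far from every short sum of credits.

The second difficulty is repayment. A team that is well rewarded for its progress can throw a match to a stronger team, which in turn throws a match to the team that needs repaying. We prevent this with a tax: progress lowers a bonus held by every possible go-between. A team receives these bonuses when it is promoted to an earlier tier, and that could hide a sacrifice made at the same time. So progress also tightens the cutoffs of all later tiers, faster than any team can approach them.

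\paragraph{Parameters.} Fix integers $k\ge2$ and $h\ge6$, where $h$ is the number of tiers. Put
\[
w=\lceil8k^2\ln n\rceil,\qquad\theta_0=2w,\qquad\theta_j=\theta_{j-1}^{\,9},\qquad\Theta=n^{1/(5h)},\qquad A_j=\Theta^{-10j}.
\]
Thus $A_0=1$ and $A_h=n^{-2}$. We assume throughout that $n$ is so large that
\begin{equation}\label{eq:large}
\Theta\ge\theta_h^{\,k}.
\end{equation}
In particular, $\Theta\ge64k$.

\paragraph{Strengths.} Let $\varphi(x)=\min\{1,\max\{0,x\}\}$. A team with $\ell$ losses has strength
\[
a(\ell)=A_1\cdot\Theta^{-10\sum_{j=1}^{h-1}\varphi((\ell-\theta_{j-1})/w)},\qquad\text{and we put }b(\ell)=a(\ell)-A_h\ge0.
\]
The function $a$ is a decreasing staircase with $h-1$ geometric ramps. It equals $A_1$ on $[0,\theta_0]$, it equals $A_{j+1}$ on $[\theta_{j-1}+w,\theta_j]$ for $1\le j<h$, and it equals $A_h$ from $\theta_{h-2}+w$ on. One loss changes $a$ by a factor of at most $\Theta^{10/w}\le e^{1/(4k^2)}$, so
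\begin{equation}\label{eq:slow}
a(\ell')\le\Bigl(1+\frac1{2k}\Bigr)a(\ell)\qquad\text{whenever }|\ell-\ell'|\le k.
\end{equation}

\paragraph{Rewards.} Let $\mathcal D$ be the set of all sums of at most $k-1$ terms of the form $\pm b(\ell)$, with $\ell$ a nonnegative integer. For $g>0$, call a number $\Gamma\in[g,\Theta g]$ \emph{$g$-generic} if
\[
|\delta+\mu\Gamma|\ge g\qquad\text{for all }\delta\in\mathcal D\text{ and all integers }\mu\text{ with }1\le|\mu|\le k^2.
\]

\begin{lemma}\label{lem:generic}
For every $g>0$ there is a $g$-generic number.
\end{lemma}
\begin{proof}
The function $b$ takes at most $hw$ values on integers, and one of them is $0$. So $|\mathcal D|\le(2hw)^{k-1}\le\theta_h^{k-1}$. Each pair $(\delta,\mu)$ excludes an interval of length at most $2g$. The excluded length is at most $4k^2\theta_h^{k-1}g$, which is less than $(\Theta-1)g$ by \eqref{eq:large}.
\end{proof}

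For each $j\le h$, fix a $\Theta^3A_{j-1}$-generic number $G_j$ and a $\Theta^5A_j$-generic number $H_j$. These do not depend on the tournament. We can now state the rule.

\begin{mybox}{\tierRule}
\begin{enumerate}
\item Let $C_0=\emptyset$ and $Y_0=0$. For $j=1,\dots,h$, do the following.
\begin{enumerate}
\item Set the \emph{cutoff} $\tau_j=2\theta_{j-1}+kY_{j-1}$. Let $C_j=\{v:\ell_v\le\tau_j\}$, and call $Z_j=C_j\setminus C_{j-1}$ \emph{tier $j$}.
\item For $v\in Z_j$, let $\inn_v$ and $\out_v$ count its losses to teams inside and outside $C_j$. Its \emph{penalty} is $p_v=k\cdot\inn_v+\out_v$ if $j<h$, and $p_v=0$ if $j=h$.
\item Set the \emph{counters}
\[
X_j=\theta_{j-1}^4Y_{j-1}+\bigl(\theta_{j-1}^2-|C_j|\bigr),\qquad Y_j=\theta_{j-1}^4X_j+\sum_{v\in Z_j}p_v.
\]
\end{enumerate}
\item For each team $u$ and each $j\le h$, define a \emph{bonus}, a \emph{fine}, and a \emph{credit}:
\begin{align*}
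B_j(u)&=\one[u\in C_j]\cdot\bigl(G_j+\Theta^8A_jX_j+\Theta A_{j-1}Y_{j-1}\bigr),\\
Q_j(u)&=\one[u\in Z_j]\cdot H_jp_u,\\
I_j(u)&=\one[u\notin C_j]\cdot\textstyle\sum_{v\in Z_j:\,u\text{ beats }v}b(\ell_v).
\end{align*}
\item Let $F_j(u)=B_j(u)-Q_j(u)+I_j(u)$ and $P_u=A_hd_u+\sum_{j=1}^hF_j(u)$.
\item Pay out $P$ with budget $M=5\Theta^5$.
\end{enumerate}
\end{mybox}

The counters are mixed-radix numbers, and they go down when a tier grows or its penalties fall. We first collect some bounds, which show in particular that the rule is well defined.

\begin{lemma}\label{lem:bounds}
The following hold in every tournament, for all $j\le h$ and all teams $u$.
\begin{enumerate}
\item[(a)] We have $2\theta_{j-1}\le\tau_j\le\theta_j-k$, so $C_1\subseteq\dots\subseteq C_h$. Both $\theta_{j-1}^2-|C_j|$ and $\sum_{v\in Z_j}p_v$ lie in $[0,\theta_{j-1}^4)$. All of $\tau_j,|C_j|,p_v,X_j,Y_j$ are integers in $[0,\Theta]$.
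\item[(b)] If $v\in Z_j$, then $A_{j+1}\le a(\ell_v)\le A_j$. If $v\notin C_{h-1}$, then $b(\ell_v)=0$. On $[\tau_j-k,\tau_j+k]$, the function $a$ is constant and at least $A_{j+1}$.
\item[(c)] We have $Q_j(u)\le\Theta^7A_j$, $\sum_{i\ge j}I_i(u)\le\Theta A_j$, and $0\le F_j(u)\le2\Theta^4A_{j-1}$. Moreover,
\[
\sum_{i\ge j}\sum_{u\in N}F_i(u)\le E_j,\qquad\text{where }E_j=4\Theta^5A_{j-1}.
\]
\end{enumerate}
Consequently $P_u\ge0$ and $P(N)\le M$.
\end{lemma}
\begin{proof}
(a) Write $\theta=\theta_{j-1}\ge16k^2$, and assume inductively that $0\le Y_{j-1}<\theta$. Then $2\theta\le\tau_j<(k+2)\theta\le\theta_j-k$. By Observation~\ref{obs:landau}, $|C_j|\le2\tau_j+1\le\theta^2$. Also $p_v\le k\tau_j<\theta^2$ for $v\in Z_j$, so $\sum_{v\in Z_j}p_v<\theta^4$. It follows that $0\le X_j<\theta^5$ and $0\le Y_j<\theta^9=\theta_j$. Finally, $\theta_j\le\Theta$ by \eqref{eq:large}.

(b) By (a), $[\tau_j-k,\tau_j+k]\subseteq[\theta_{j-1}+w,\theta_j]$. All three claims now follow from the shape of $a$.

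(c) The first two bounds follow from (a), (b), and $H_j\le\Theta^6A_j$. For $u\in C_j$ we have
\[
Q_j(u)\le\Theta^3A_{j-1}\le B_j(u)\le\Theta^4A_{j-1}+\Theta^9A_j+\Theta^2A_{j-1},
\]
and this gives the third. At most $\Theta$ teams lie in $C_j$, and each team of $Z_j$ has at most $\Theta$ losses. So $\sum_uF_j(u)\le2\Theta^5A_{j-1}+\Theta^2A_j\le3\Theta^5A_{j-1}$. Summing a geometric series gives the last bound.

Finally, $P(N)\le A_h\binom n2+E_1\le\frac12+4\Theta^5\le M$.
\end{proof}

\subsection{Properties of \tierRule}
The rule is Condorcet consistent by construction. For the other properties, fix a coalition $S$ with $|S|\le k$ and two $S$-adjacent tournaments $T,T'$.

Say that $T$ and $T'$ \emph{agree on tier $i$} if they have the same set $C_i$ and the same penalties on $Z_i$. \emph{Let $j$ be the first tier on which they do not agree}, and let $j=h+1$ if there is none. The counters $X_i,Y_i$ with $i<j$ are then the same in both tournaments, and so is $\tau_j$ if $j\le h$. Define
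\[
\delta_u=\sum_{i<j}\Delta I_i(u).
\]
The first step is to show that the earlier tiers only move score around inside $S$.

\begin{lemma}\label{lem:earlier}
If $v\in Z_i$ with $i<\min\{j,h\}$, then $\Delta\ell_v=0$. The numbers $\delta_u$ lie in $\mathcal D$, vanish outside $S$, and sum to zero. Moreover,
\begin{equation}\label{eq:split}
\Delta P_u=A_h\Delta d_u+\delta_u+\sum_{i\ge j}\Delta F_i(u).
\end{equation}
If $j\le h$, then $|\Delta P(S)|\le E_j$ and $|\Delta P(N)|\le E_j$. If $j=h+1$, then $\Delta P(S)=\Delta P(N)=0$.
\end{lemma}
\begin{proof}
For such a team $v$ we have $k\,\Delta\inn_v+\Delta\out_v=0$ and $|\Delta\out_v|<k$, so both changes vanish. Hence $v$ generates the same credit $b(\ell_v)$ for the same number $\out_v$ of teams in $T$ and in $T'$. Tier $h$ generates no credit. So $\sum_u\delta_u=0$. A team's credit from $v$ changes only if their match is reversed, and then by $\pm b(\ell_v)$. This gives the other claims about $\delta$.

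Bonuses and fines in tiers before $j$ do not change, which gives \eqref{eq:split}. The numbers $\Delta d_u$ also vanish outside $S$ and sum to zero. The last claims thus follow from Lemma~\ref{lem:bounds}(c).
\end{proof}

Now suppose that $j\le h$. The disagreement on tier $j$ is of one of two kinds.
\begin{itemize}
\item In a \emph{membership change}, the set $C_j$ changes. We put $\mu_u=\Delta\one[u\in C_j]$, $\Gamma=G_j$, and $g=\Theta^3A_{j-1}$.
\item In a \emph{penalty change}, $C_j$ is the same but some penalty on $Z_j$ changes, so $j<h$. We put $\mu_u=-\Delta p_u$ for $u\in Z_j$ and $\mu_u=0$ otherwise, $\Gamma=H_j$, and $g=\Theta^5A_j$.
\end{itemize}
In both cases $\Gamma$ is $g$-generic. The integers $\mu_u$ vanish outside $S$, are not all zero, and satisfy $|\mu_u|\le k^2$.

\begin{lemma}\label{lem:leading}
If $j\le h$, then $|\Delta P_u-\delta_u-\mu_u\Gamma|\le g/(4k)$ for every team $u$.
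\end{lemma}
\begin{proof}
We use \eqref{eq:split}. We have $|A_h\Delta d_u|\le kA_j$. By Lemma~\ref{lem:bounds}(c), the sum $\sum_{i>j}F_i(u)$ always lies in $[0,3\Theta^4A_j]$.

In a membership change, $F_j(u)-G_j\one[u\in C_j]$ lies in $[-\Theta^7A_j,\ \Theta^2A_{j-1}+\Theta^9A_j]$ in both tournaments. So the error is at most $2\Theta^2A_{j-1}=2g/\Theta$.

In a penalty change, $\Delta B_j(u)=0$, $-\Delta Q_j(u)=\mu_uH_j$, and $|\Delta I_j(u)|\le\Theta A_j$. So the error is at most $4\Theta^4A_j=4g/\Theta$.
\end{proof}

The next lemma is the core of the proof. It says that every change in the tiers costs some member of the coalition a definite amount.

\begin{lemma}\label{lem:loser}
If $j\le h$, then some $u\in S$ has $\Delta P_u\le-L_j$, where $L_j=A_{j+1}/(4k)$.
\end{lemma}
\begin{proof}
Suppose first that $\sum_u\mu_u\le0$. Then the numbers $\delta_u+\mu_u\Gamma$, for $u\in S$, have a nonpositive sum. Since $\Gamma$ is $g$-generic, one of them has absolute value at least $g$. So one of them is at most $-g/k$. By Lemma~\ref{lem:leading}, that team has $\Delta P_u\le-g/(2k)\le-L_j$.

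From now on, suppose that $\sum_u\mu_u>0$. In a membership change, $|C_j|$ grows, so $X_j$ falls. In a penalty change, $X_j$ is fixed and $\sum_{v\in Z_j}p_v$ falls. By Lemma~\ref{lem:bounds}(a), when a counter falls, the next counter falls too. So $Y_j$ and all later counters fall by at least $1$, and each cutoff $\tau_i$ with $i>j$ falls by at least $k$. No team sheds as many as $k$ losses. We obtain three facts.
\begin{enumerate}
\item[(F1)] $C_i(T')\subseteq C_i(T)$ for all $i>j$.
\item[(F2)] $\Delta B_i(u)\le0$ for all $i>j$ and all $u$. If $j<h$ and $u\in C_{j+1}(T)$, then $\Delta B_{j+1}(u)\le-\Theta A_j$.
\item[(F3)] In a membership change, $\Delta B_j(u)\le-\Theta^8A_j$ for all $u\in C_j(T)\cap C_j(T')$. In a penalty change, $\Delta B_j(u)=0$ for all $u$.
\end{enumerate}
For the second part of (F2), note that $u$ either stays in $C_{j+1}$ while $Y_j$ falls, or leaves it and forfeits at least $G_{j+1}\ge\Theta A_j$. We now consider four cases, each assuming that the earlier ones fail.

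\textbf{Case 1} \emph{($S$ meets $C_{j-1}$)}\textbf{.} Let $u$ be a member of $S$ in the earliest tier that meets $S$. It receives credit only from still earlier tiers. These contain no member of $S$, so its credit is unchanged. Its fine is unchanged as well. By (F2) and (F3), its bonuses fall by at least $\Theta A_j$ in total. Hence $\Delta P_u\le kA_j-\Theta A_j\le-A_j$.

In the remaining cases $S\cap C_{j-1}=\emptyset$, and so $\delta_u=0$ for every $u$.

\textbf{Case 2} \emph{(some $\mu_u$ is negative)}\textbf{.} By Lemma~\ref{lem:leading}, $\Delta P_u\le-\Gamma+g/(4k)\le-g/2\le-L_j$.

In the remaining cases every $\mu_u$ is nonnegative. Define $V\subseteq S$ by $V=C_j(T')\setminus C_j(T)$ in a membership change, and by $V=S\cap Z_j$ in a penalty change. Let $C^+=C_{j+1}(T)$ if $j<h$, and $C^+=C_h(T)$ if $j=h$.

\textbf{Case 3} \emph{(some $u\in S\setminus V$ lies in $C^+$)}\textbf{.} Suppose first that $u\in Z_j(T)$. Then this is a membership change, and $u$ stays in $Z_j$. It has no credit from tiers $j$ and later, and no fine in a later tier. By (F2), (F3), and Lemma~\ref{lem:bounds}(c),
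\[
\Delta P_u\le kA_j-\Theta^8A_j+\Theta^7A_j\le-A_j.
\]
Otherwise $j<h$ and $u\in Z_{j+1}(T)$, and $u$ lies outside $C_j$ in both tournaments. Only members of $S$ can change their contribution to $I_j(u)$, so $\Delta I_j(u)\le kA_j$. Its fine in $T$ is at most $\Theta^7A_{j+1}$, and its credit in $T'$ from tiers after $j$ is at most $\Theta A_{j+1}$. By (F2),
\[
\Delta P_u\le2kA_j+\Theta^7A_{j+1}+\Theta A_{j+1}-\Theta A_j\le-A_j.
\]

\textbf{Case 4} \emph{(the set $O=S\setminus V$ is disjoint from $C^+$)}\textbf{.} We bound $\Delta P(O)$. For $v\in V$, let $o_v$ be the number of teams in $O$ that beat $v$. Since $S=V\cup O$, we have $\sum_{u\in O}\Delta d_u=\sum_{v\in V}\Delta o_v$.

Fix $u\in O$. In both tournaments it lies outside $C_{\min\{j+1,h\}}$, by (F1) if $j<h$ and by the definition of $V$ if $j=h$. Its bonuses do not rise, and its fine in $T$ is at most $\Theta^7A_{j+2}$. Its credit comes from three kinds of teams.
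\begin{itemize}
\item A team $v\in C^+\setminus V$ is not in $S$. In $T$ it gives $u$ the credit $b(\ell_v)$ if $u$ beats it, and in $T'$ it gives no more.
\item A team $v\notin C^+\cup V$ lies outside $C_{\min\{j+1,h\}}(T')$. Together, such teams give $u$ at most $\Theta A_{j+2}$ in $T'$.
\item A team $v\in V$ gives $u$ the credit $b(\ell_v)$ exactly when $u$ beats it, in both tournaments. Indeed, $\ell_v\le\tau_j+k$ in both. If $j<h$, this puts $v$ in $C_{j+1}$. If $j=h$, then $\ell_v\ge\tau_h-k$ in both, and so $b(\ell_v)=0$.
\end{itemize}
Summing over $u\in O$, and using $a=b+A_h$, we get
\begin{equation}\label{eq:outsiders}
\Delta P(O)\le\sum_{v\in V}\Delta\bigl(a(\ell_v)\,o_v\bigr)+2k\Theta^7A_{j+2}\le\sum_{v\in V}\Delta\bigl(a(\ell_v)\,o_v\bigr)+\frac{A_{j+1}}4.
\end{equation}
We claim that the sum in \eqref{eq:outsiders} is at most $-A_{j+1}/2$.

In a membership change, every $v\in V$ crosses the cutoff $\tau_j$. By Lemma~\ref{lem:bounds}(b), all these teams have one common strength, at least $A_{j+1}$, in both tournaments. Moreover, $\sum_{v\in V}\Delta o_v=\sum_{v\in V}\Delta\ell_v\le-1$. The claim follows.

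In a penalty change, $\Delta p_v\le0$ and $|\Delta\out_v|<k$ force $\Delta\inn_v\le0$ for every $v\in V$. Since $S\cap C_j=V$, the numbers $\Delta\inn_v$ sum to zero over $V$, so they all vanish. Hence $\Delta\ell_v=\Delta o_v=\Delta p_v\le0$ for every $v\in V$, with strict inequality for at least one. A team with $\Delta o_v=0$ contributes $0$ to the sum. For a team with $\Delta o_v<0$, write $o=o_v(T)\le k$. By \eqref{eq:slow}, it contributes at most
\[
a(\ell_v(T))\Bigl[\Bigl(1+\frac1{2k}\Bigr)(o-1)-o\Bigr]\le-\frac{a(\ell_v(T))}2\le-\frac{A_{j+1}}2.
\]
This proves the claim. So $\Delta P(O)\le-A_{j+1}/4$, and some $u\in O$ has $\Delta P_u\le-L_j$.
\end{proof}

It remains to pass from scores to probabilities. When neither tournament has a Condorcet winner, \eqref{eq:payout} gives
\begin{equation}\label{eq:convert}
M\,\Delta r_u=\Delta P_u-\Delta P(N)/n.
\end{equation}
Since $\Theta\ge64k$ and $n=\Theta^{5h}\ge\Theta^{30}$, we also have
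\begin{equation}\label{eq:ratio}
\frac{4E_j}{L_j}=64k\,\Theta^{25}\le\Theta^{26}\qquad\text{and}\qquad\frac{E_j}n\le\frac{L_j}2.
\end{equation}

\begin{lemma}\label{lem:monotone}
Among tournaments without a Condorcet winner, \tierRule\ is monotone.
\end{lemma}
\begin{proof}
Let $S=\{u,v\}$, where $v$ beats $u$ in $T$ and $u$ beats $v$ in $T'$. Both loss counts change. By Lemma~\ref{lem:earlier}, neither team lies in a tier before $\min\{j,h\}$, so $\delta_u=\delta_v=0$. If $j=h+1$, then $\Delta P_u=A_h$ and $\Delta P(N)=0$, and we are done.

Let $j\le h$. Team $u$ has one loss fewer and team $v$ has one more, so $\mu_u\ge0\ge\mu_v$, and they are not both zero. If $\mu_u>0$, then $\Delta P_u\ge g/2\ge L_j$ by Lemma~\ref{lem:leading}. If $\mu_v<0$, then $\Delta P_v<0$ by the same lemma. But Lemma~\ref{lem:loser}, with $T$ and $T'$ exchanged, shows that some member of $S$ gains at least $L_j$, and that member must be $u$. In both cases, \eqref{eq:convert} and \eqref{eq:ratio} give $M\,\Delta r_u\ge L_j-E_j/n>0$.
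\end{proof}

\begin{lemma}\label{lem:nm}
Among tournaments without a Condorcet winner, \tierRule\ satisfies \eqref{eq:nm} with $\lambda=\Theta^{26}$ for $|S|\le k$.
\end{lemma}
\begin{proof}
If $j=h+1$, the net gain is zero by Lemma~\ref{lem:earlier} and \eqref{eq:convert}. Otherwise, the same two facts bound the net gain by $2E_j/M$. The team from Lemma~\ref{lem:loser} sacrifices at least $(L_j-E_j/n)/M\ge L_j/(2M)$. The ratio is at most $\Theta^{26}$ by \eqref{eq:ratio}.
\end{proof}

Putting these lemmas together gives our main result.

\begin{theorem}\label{thm:main}
For all $k\ge2$, $h\ge6$, and $n$ satisfying \eqref{eq:large}, the \tierRule\ rule is Condorcet consistent, monotone, and $k$-NM$_\lambda$ with $\lambda=n^{6/h}$. In particular, for all sufficiently large $n$ and all $k\le(\ln n)^{1/4}$, there is a Condorcet consistent, monotone, $k$-NM$_\lambda$ rule with $\lambda=n^{O(1/\log\log n)}$.
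\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:template} with $\lambda=\Theta^{26}\le n^{6/h}$. Condition (i) is Lemmas~\ref{lem:monotone} and~\ref{lem:nm}. For (ii), let $u$ beat a team $v$ with at most $k-1$ losses. Then $v\in Z_1$ and $a(\ell_v)=A_1$. If $u\notin C_1$, then $P_u\ge A_h+b(\ell_v)=A_1$. If $u\in C_1$, then $P_u\ge G_1-\Theta^7A_1\ge A_1$. So $r_u(T)\ge A_1/M=1/(5\Theta^{15})\ge1/\lambda$.

For the second statement, take $h=\lfloor\frac13\ln\ln n\rfloor$. Since $\frac14+\frac13\ln9<0.99$, we have
\[
\ln\bigl(\theta_h^{\,k}\bigr)=k\,9^h\ln\theta_0=O\bigl((\ln n)^{0.99}\ln\ln n\bigr),\qquad\text{while}\qquad\ln\Theta=\frac{\ln n}{5h}\ge\frac{\ln n}{2\ln\ln n}.
\]
So \eqref{eq:large} holds for all sufficiently large $n$.
\end{proof}

\section{Discussion and Conclusions}
We have shown that, for every fixed coalition size, a monotone and Condorcet consistent rule can tolerate selfishness $\lambda=n^{o(1)}$. Thus no polynomial lower bound on $\lambda$ holds for any fixed $k$. For three teams, a constant suffices. The proof of Theorem~\ref{thm:main} always finds a single member whose sacrifice is large enough, so the theorem also holds if the sum on the right of \eqref{eq:nm} is replaced by a maximum.

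The main question left open is whether $\lambda$ can be independent of $n$ for $k\ge4$. Our dependence on $n$ has a specific source. Each cutoff needs room to move once for every value of the preceding counter, so the cutoffs grow doubly exponentially and only $O(\log\log n)$ tiers fit. A cheaper way to keep promotions from hiding sacrifices could improve the bound. It would also be interesting to handle much larger coalitions, where the counting in Lemma~\ref{lem:generic} no longer works, and to find the best constant for $k=3$, which lies between $1$ and $140$.

\end{document}
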